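\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{A LINDEBERG--FELLER THEOREM AND SHARP RATES FOR WAVELET-BASED TESTS
FOR GAUSSIANITY ON THE TORUS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Running title} A Lindeberg--Feller Theorem on the Torus.

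\begin{abstract}
\noindent We study the skewness and kurtosis of the needlet coefficients of a
field on the torus, centred and scaled conditionally on the periodogram.
Assuming only independent uniform Fourier phases, we bound their total
variation distance from the bivariate normal law by an explicit function of the
amplitudes. Under a Lindeberg condition, which allows single frequencies to
remain influential, we give a necessary and sufficient condition for the CLT.
For the Gaussian fields of Baldi, Kerkyacharian, Marinucci and Picard, the rate
with $N$ coefficients is exactly $N^{-1/2}$, the level of the chi-square test is
accurate to $O(N^{-1})$, and $N$ sampling points suffice.
\end{abstract}

\section{Introduction}

When a single realization of a random field is observed on a compact domain,
new information comes from finer scales rather than from a longer record. This
is the situation in the analysis of the Cosmic Microwave Background, where the
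skewness and kurtosis of wavelet coefficients are standard diagnostics of
non-Gaussianity. To calibrate them one needs their law at high frequency,
preferably with little knowledge of the power spectrum.

\citet{BKMP08}, henceforth BKMP, obtained this law on the torus $\mathbb S^1$.
For a stationary Gaussian field with spectrum $C_l$ of order $l^{-\alpha}$, their
Theorem 5.1 states that the skewness and kurtosis of the $N$ needlet coefficients
at a given scale are asymptotically normal and independent. Their Theorem 6.4
replaces the variances of the two statistics by estimators, although the
coefficients are still divided by their true standard deviation. Discrete
observations at $M$ points are covered if $N=o(M^{\alpha/(\alpha+1)})$. The proof
is by moments and gives no rate.

Later work has moved in two directions. For Gaussian fields with smooth spectra,
the theory was extended to the sphere by \citet{BKMP09} and made quantitative by
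\citet{CM15}, using the Malliavin--Stein method of \citet{NP09}. Inside a single
Wiener chaos this method now gives optimal rates; see \citet{NP15} and, for
vectors, \citet{CCL26}. For general spectra, \citet{MP08} characterized the
asymptotic normality of the Fourier coefficients of Hermite transforms of
Gaussian fields on Abelian groups. Their condition is that a random walk bridge
on the frequencies visits no single site with appreciable probability. All these
results assume Gaussianity and use a deterministic normalization.

In this paper we normalize conditionally on the periodogram. The resulting
statistics are functions of the data alone, and we assume only that the Fourier
phases are independent and uniform. The amplitudes are arbitrary: they may be
dependent, may lack moments, and need not follow a power law. Theorem
\ref{main} is a total variation bound with an absolute constant. It shows that
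the skewness is asymptotically normal as soon as each single triple of
interacting frequencies is negligible, just as for a sum of independent terms. In
the language of bridges, it is enough that no single \emph{path} be likely,
which is strictly weaker than the condition on sites (Remark \ref{line}). For
the kurtosis one more condition is needed, and Theorem \ref{iff} shows that it is
necessary and sufficient. Under the assumptions of BKMP we find the exact rate of
the joint limit, recover their Theorem 5.1 in total variation, and weaken their
sampling condition to $M\ge N$.

Conditioning on the periodogram is the principle of the surrogate data method of
\citet{Th92}, and \citet{Thiel04} computed the conditional mean and variance of a
statistic of time asymmetry in closed form. Limit theorems for moments of random
trigonometric polynomials with flat amplitudes are known; see \citet{CFZ26} and
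the references there. The usual tool for such problems is the theorem of
\citet{dJ90}, or its quantitative form by \citet{DP17}, which requires every
variable to have small influence. The closest results without this requirement
that we know are those of \citet{BFY22} and \citet{MM24} on monochromatic subgraph
counts. They use martingale arguments, and obtain Kolmogorov bounds involving
small powers of the fourth cumulant. We use instead a Stein kernel which
integrates each monomial by parts in its least influential variable.

The paper is organized as follows. In \S\ref{poly} we prove a normal
approximation for polynomials in independent phases. The model and the
statistics are introduced in \S\ref{assu} and \S\ref{stat}, and \S\ref{clt}
contains the Central Limit Theorem. Gaussian fields and rates are treated in
\S\ref{gauss}, and aliasing in \S\ref{alias}. The letter $c$ stands for positive
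constants that may change at each occurrence, $Z$ for a standard normal vector of
the appropriate dimension, and $\dtv$ for the total variation distance between
laws.

\section{Polynomials in independent phases}\label{poly}

\subsection{Notation}
Let $J$ be a finite set and let $\theta_j$, $j\in J$, be independent and uniform
on $[0,2\pi)$. For $\nu\in\mathbb Z^J$ put $e_\nu=\exp(i\sum_j\nu_j\theta_j)$ and
$|\nu|=\sum_j|\nu_j|$. A \emph{polynomial of degree $q$} is a linear combination
of the $e_\nu$ with $|\nu|\le q$. For $r\ge2$, the map
$e_\nu\mapsto(r-1)^{-|\nu|/2}e_\nu$ is a contraction from $L^2$ to $L^r$. This is
due to \citet{W80} for one phase, and it tensorizes. With H\"older's inequality
it gives, for every polynomial $G$ of degree $q$,
\begin{equation}\label{hyper}
\|G\|_r\le c_{r,q}\|G\|_1,\qquad r<\infty.
\end{equation}

Let $F=(F_1,\dots,F_d)$ be a vector of real polynomials
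$F_k=\sum_\nu b_{k,\nu}e_\nu$ of degree $q$, with mean zero and identity
covariance. Put $\gamma_\nu=(\sum_k|b_{k,\nu}|^2)^{1/2}$, so that
$\gamma_{-\nu}=\gamma_\nu$ and $\sum_\nu\gamma_\nu^2=d$. The influence of
$\theta_j$ is $\iota_j=\sum_{\nu:\nu_j\ne0}\gamma_\nu^2$. Define
\[
\cI=\sum_{\nu\ne0}\gamma_\nu^2\min_{j\in\supp\nu}\iota_j,\qquad
\cQ=\sum\gamma_{\nu^1}\gamma_{\nu^2}\gamma_{\nu^3}\gamma_{\nu^4},\qquad
\cQ'=\sum\gamma_{\nu^1}\cdots\gamma_{\nu^6}.
\]
The sum in $\cQ$ is over the quadruples with sum zero in which no two terms are
opposite. The sum in $\cQ'$ is over the sextuples with sum zero that are
\emph{connected}: the graph joining two terms when their supports meet is
connected. If $J_t=\{j:\iota_j>t\}$, then
\begin{equation}\label{layer}
\cI=\int_0^\infty\sum_{\supp\nu\subset J_t}\gamma_\nu^2\,dt,\qquad
\#J_t\le\frac{qd}t.
\end{equation}

\subsection{Normal approximation}
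\begin{theorem}\label{stein}
There is a constant $c=c(d,q)$ such that, for Borel functions $h$ on
$\mathbb R^d$,
\begin{align}
|Eh(F)-Eh(Z)|&\le c\sqrt{\cI+\cQ}&&\text{if }|h(x)|\le1+|x|,\label{first}\\
|Eh(F)-Eh(Z)|&\le c\big(\cI+\cQ+\sqrt{\cQ'}\big)&&\text{if $h$ is even and }
|h|\le1.\label{second}
\end{align}
\end{theorem}

\begin{proof}
Write $\varepsilon=\sqrt{\cI+\cQ}$.

\emph{The kernel.} For $\nu\neq0$ choose $j(\nu)=j(-\nu)$ minimizing $\iota_j$ on
$\supp\nu$. Set
\[
U_{kj}=\sum_{\nu:\,j(\nu)=j}\frac{i\,b_{k,\nu}}{\nu_j}\,e_\nu,\qquad
D_k=\sum_jU_{kj}\frac{\partial}{\partial\theta_j}.
\]
The $U_{kj}$ are real, $E\sum_jU_{kj}^2\le1$ and
$\sum_j\partial U_{kj}/\partial\theta_j=-F_k$. Hence, for every smooth function
$H$ of the phases,
\begin{equation}\label{ibp}
E[F_kH]=E[D_kH].
\end{equation}
Let $\tau$ be the matrix with entries
\[
\tau_{km}=D_kF_m=-\sum_{\nu,\nu'}\frac{\nu'_{j(\nu)}}{\nu_{j(\nu)}}\,
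b_{k,\nu}b_{m,\nu'}\,e_{\nu+\nu'}.
\]
By \eqref{ibp}, $A=\tau-I_d$ has mean zero. Moreover
$EA_{km}^2\le q^2\sum\gamma_{\nu^1}\cdots\gamma_{\nu^4}$, the sum being over
quadruples with sum zero such that $\nu^1+\nu^2\ne0$ and
$\nu^2_{j(\nu^1)}\ne0$. Those with $\nu^3=-\nu^1$ contribute at most
$\sum_\nu\gamma_\nu^2\iota_{j(\nu)}=\cI$, and so do those with $\nu^4=-\nu^1$. All
the others occur in $\cQ$. Thus $\|A_{km}\|_2\le c\varepsilon$.

Since $A_{km}$ has degree $2q$, the Cauchy--Schwarz and Parseval relations give
$\|D_nA_{km}\|_1\le\|\nabla A_{km}\|_2\le2q\|A_{km}\|_2$. Let $DA$ be the array
of the $D_nA_{km}$, which have degree $3q$. By \eqref{hyper},
\begin{equation}\label{moments}
\|A\|_r+\|DA\|_r\le c_r\varepsilon,\qquad\|F\|_r\le c_r,\qquad r<\infty.
\end{equation}

\emph{An identity.} Let $h$ be smooth, with derivatives of polynomial growth and
$|h(x)|\le c(1+|x|)$. Put $P_th(x)=Eh(e^{-t}x+\sqrt{1-e^{-2t}}Z)$ and
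$f=-\int_0^\infty\nabla P_th\,dt$. Then
$\operatorname{div}f-x\cdot f=h-Eh(Z)$. From
\[
\nabla P_th(x)=\frac{e^{-t}}{\sqrt{1-e^{-2t}}}\,
E\big[Z\,h(e^{-t}x+\sqrt{1-e^{-2t}}Z)\big]
\]
we see that $|f(x)|\le c(1+|x|)$, that $|f|\le c\|h\|_\infty$, and that $f$ is odd
if $h$ is even.

Let $\chi=\chi(\tau)\in[0,1]$ be a fixed smooth function of $\tau$, equal to $1$
for $|A|\le1/4$ and to $0$ for $|A|\ge1/2$, where $|\cdot|$ is the
Hilbert--Schmidt norm. Put $B=\chi\tau^{-1}$, a smooth compactly supported
function of $\tau$. For a real polynomial $G$, apply \eqref{ibp} to
$H=GB_{mk}f_m(F)$ and sum over $k,m$. As $B\tau=\chi I_d$, we obtain
\begin{multline}\label{identity}
E\big[\chi G\,(h(F)-Eh(Z))\big]\\
=\sum_{k,m}E\Big[f_m(F)\big\{G(B_{mk}-\chi\delta_{mk})F_k
-G\,D_kB_{mk}-B_{mk}D_kG\big\}\Big].
\end{multline}

\emph{Proof of \eqref{first}.} We have
\begin{equation}\label{rough}
(1-\chi)+|B-\chi I_d|+|B-I_d|\le c|A|,\qquad|D_kB_{mk}|\le c|DA|.
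\end{equation}
So \eqref{identity} with $G=1$ and \eqref{moments} give \eqref{first} for smooth
compactly supported $h$. The Borel case follows by approximation.

\emph{Proof of \eqref{second}.} Again we may take $h$ smooth and compactly
supported. Let $\eta^2=\max_{k,m,n}\Var(D_nA_{km})$. If $g$ is odd with
$|g(x)|\le c(1+|x|)$, then $Eg(F)=O(\varepsilon)$ by \eqref{first}. Hence
\begin{equation}\label{odd}
E[g(F)D_nA_{km}]=Eg(F)\,E[D_nA_{km}]+O(\eta)=O(\varepsilon^2+\eta).
\end{equation}
By Taylor's formula, $1-\chi=O(|A|^2)$, $B-\chi I_d=-A+O(|A|^2)$ and
$D_kB_{mk}=-D_kA_{mk}+O(|A||DA|)$. Thus \eqref{identity} with $G=1$ gives
\[
Eh(F)-Eh(Z)=\sum_{k,m}\Big(E[f_m(F)D_kA_{mk}]-E[A_{mk}F_kf_m(F)]\Big)
+O(\varepsilon^2).
\]
The first expectation is covered by \eqref{odd}. For the second, apply
\eqref{identity} with $G=A_{mk}$ and the even function $\tilde h(x)=x_kf_m(x)$,
which has linear growth. The associated field $\tilde f$ is odd. Using
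$EA_{mk}=0$, \eqref{moments}, \eqref{rough} and \eqref{odd}, we get
\[
E[A_{mk}\tilde h(F)]=-\sum_nE[\tilde f_n(F)D_nA_{mk}]+O(\varepsilon^2)
=O(\varepsilon^2+\eta).
\]
Finally, $D_nA_{km}$ is a sum over connected triples of terms
$e_{\nu^1+\nu^2+\nu^3}$, with coefficients bounded by
$c\gamma_{\nu^1}\gamma_{\nu^2}\gamma_{\nu^3}$. Two connected triples with opposite
nonzero sums form a connected sextuple. Therefore $\eta^2\le c\cQ'$.
\end{proof}

\begin{remark}
Integration by parts on a manifold as a route to Stein's method goes back at
least to \citet{Me09}. Inverting a random matrix on a good event is a standard
device of Malliavin calculus, and the identity for
$\operatorname{div}f-x\cdot f$ is used for multivariate total variation by
\citet{DK26}. The iteration behind \eqref{second} follows \citet{BBNP12}. The
point of Theorem \ref{stein} is that $\cI$ replaces $\max_j\iota_j$.
\end{remark}

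\begin{remark}
Let $d=1$ and let the coefficients be nonnegative. Inclusion--exclusion over the
three pairings of four terms gives
\begin{equation}\label{fourth}
EF^4=3-3\sum_\nu\gamma_\nu^4+\cQ.
\end{equation}
For $q\ge2$, the integrand in \eqref{layer} is at most
$\min\{1,(3q/t)^q\max\gamma_\nu^2\}$. Hence
$\dtv(F,Z)\le c\,(|EF^4-3|+\max\gamma_\nu^{2/q})^{1/2}$, a fourth moment theorem
with no condition on influences.
\end{remark}

\section{Assumptions and random wavelet coefficients}\label{assu}

\subsection{The coefficients}
Let $X(\vartheta)=\sum_{l\ne0}w_le^{il\vartheta}$ be a real field, so that
$w_{-l}=\overline{w_l}$. Let $\phi$ be smooth, even and nonincreasing on
$[0,\infty)$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. The needlet
window is $a(x)=(\phi(x/2)-\phi(x))^{1/2}$. Choosing $t_0\in(1/2,1)$ with
$\phi(t_0)=1/2$, we have
\begin{equation}\label{window}
a^2(t_0)=a^2(2t_0)=1/2.
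\end{equation}
For $N=2^{j+2}$ and $0\le k<N$, the needlets and the coefficients are
\[
\psi_{Nk}(\vartheta)=\frac1{\sqrt N}\sum_la\Big(\frac{4l}N\Big)
e^{il(\vartheta-2\pi k/N)},\qquad
\beta_{Nk}=\frac1{2\pi}\int_0^{2\pi}X(\vartheta)\psi_{Nk}(\vartheta)\,d\vartheta.
\]
Put $\Lambda_+=\{l:N/8<l<N/2\}$ and $\Lambda=\Lambda_+\cup-\Lambda_+$. We regard
$\Lambda$ as a subset of $\mathbb Z/N\mathbb Z$, and all sums of frequencies are
taken in this group. Note that $l\ne-l$ on $\Lambda$. Then
\begin{equation}\label{beta}
\beta_{Nk}=\sum_{l\in\Lambda}\sqrt{p_l}\,e^{i\theta_l}e^{2\pi ikl/N},\qquad
p_l=\frac1N\,a^2\Big(\frac{4l}N\Big)|w_l|^2,
\end{equation}
with $p_{-l}=p_l$ and $\theta_{-l}=-\theta_l$. The vector $p=(p_l)$ is the
periodogram of the coefficients and is observable.

\subsection{The model}
Our basic assumption concerns only the phases. The law of the field may depend on
$N$.

\medskip\noindent\textbf{Assumption P} Representation \eqref{beta} holds with
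$\theta_l$, $l\in\Lambda_+$, independent, uniform on $[0,2\pi)$ and independent
of $p$.

\medskip\noindent The next two assumptions are used only in \S\ref{gauss} and
\S\ref{alias}.

\medskip\noindent\textbf{Assumption A} The spectrum $C_l=E|w_l|^2$ satisfies
$c_1l^{-\alpha}\le C_l\le c_2l^{-\alpha}$ for $l\ge1$, with fixed $\alpha>1$ and
$c_1,c_2>0$.

\medskip\noindent\textbf{Assumption B} The field is centred, stationary and
Gaussian; that is, the $w_l$, $l\ge1$, are independent circular complex normal
variables.

\medskip\noindent Assumption A is implied by Assumption A1 of BKMP. Assumption B
implies Assumption P, with $p_l=\mu_l\xi_l$, where $\mu_l=C_la^2(4l/N)/N$ and the
$\xi_l=\xi_{-l}$, $l\in\Lambda_+$, are independent standard exponential
variables.

\section{The wavelet statistics}\label{stat}

\subsection{Skewness and kurtosis}
Let $m_q=N^{-1}\sum_k\beta_{Nk}^q$. For $q=3,4$, a \emph{resonance} is a tuple
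$\bl=(l_1,\dots,l_q)\in\Lambda^q$ with sum zero in which no two entries are
opposite. Let $\cR_q$ be the set of resonances of length $q$, and put
$p(\bl)=p_{l_1}\cdots p_{l_q}$.

For $l\in\Lambda_+$, let $[l]$ be the corresponding unit vector of
$\mathbb Z^{\Lambda_+}$. Put $[-l]=-[l]$ and $[\bl]=\sum_i[l_i]$. For a resonance,
$|[\bl]|=q$, and $[\bl]$ determines $\bl$ up to order. A triple in $\Lambda$ with
sum zero is always a resonance. A quadruple with sum zero is either a resonance
or consists of two opposite couples. Hence $m_2=\sum_lp_l$ and
\[
m_3=\sum_{\bl\in\cR_3}\sqrt{p(\bl)}\,e_{[\bl]},\qquad
m_4=\overline m_4+\sum_{\bl\in\cR_4}\sqrt{p(\bl)}\,e_{[\bl]},\qquad
\overline m_4=3m_2^2-3\sum_{l\in\Lambda}p_l^2.
\]
Let $n(\bl)$ be the number of distinct rearrangements of $\bl$, and put
$v_q^2=\sum_{\bl\in\cR_q}n(\bl)p(\bl)$. Our statistics are
\[
T_3=\frac{m_3}{v_3},\qquad T_4=\frac{m_4-\overline m_4}{v_4},\qquad T=(T_3,T_4).
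\]
Under Assumption P and given $p$, the vector $T$ is a polynomial of degree $4$ in
the phases, with mean zero and identity covariance. Its coefficients are
nonnegative.

\subsection{Lyapunov ratios and pair sums}
Define
\[
V_q=\sum_{\bl\in\cR_q}p(\bl),\qquad\pi_q(\bl)=\frac{p(\bl)}{V_q},\qquad
\lambda_q=\Big(\sum_{\bl\in\cR_q}\pi_q(\bl)^3\Big)^{1/(2q-2)}.
\]
We have $V_q\le v_q^2\le24V_q$ and
\begin{equation}\label{max}
\lambda_q^{q-1}\le\max\pi_q\le\lambda_q^{2(q-1)/3}\le\lambda_q\le1.
\end{equation}
So $\lambda_q\to0$ is a Lindeberg condition: it says that no single resonance
carries a positive fraction of the variance.

For $s\ne0$ let $\cP_s$ be the set of unordered pairs $P=\{x,y\}$ in $\Lambda$
with $x+y=s$, where $x=y$ is allowed. The weight of $P$ is $p(P)=p_xp_y$. Fix a
heaviest pair $\widehat P_s$, and put
\[
W(s)=\sum_{P\in\cP_s}p(P),\qquad W_-(s)=W(s)-p(\widehat P_s),\qquad
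\rho=\max_{s\ne0}\frac{W_-(s)^2}{V_4},
\]
with $W=W_-=0$ if $\cP_s$ is empty. Distinct pairs $P,P'\in\cP_s$ have no common
entry, so $(P,-P')\in\cR_4$. Therefore
\begin{equation}\label{WW}
\sum_sW(s)W_-(s)\le\sum_s\sum_{P\ne P'}p(P)p(P')\le V_4,
\end{equation}
and in particular $\rho\le1$. For the same reason and by \eqref{max},
\begin{equation}\label{light}
p(P)\le\lambda_4\sqrt{V_4}\qquad\text{for }P\in\cP_s\setminus\{\widehat P_s\}.
\end{equation}
If $V_q=0$ we set $T_q=0$ and $\lambda_q=1$, and also $\rho=1$ when $q=4$.

\section{The Central Limit Theorem}\label{clt}

We write $\dtv^{\,p}$ for the distance between conditional laws given $p$, with
$Z$ independent of $p$.

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, under Assumption P, almost surely
\[
\dtv^{\,p}(T,Z)\le c\sqrt{\lambda_3+\lambda_4+\rho}.
\]
Moreover $\dtv^{\,p}(T_3,Z)\le c\sqrt{\lambda_3}$ and
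$\dtv^{\,p}(T_4,Z)\le c\sqrt{\lambda_4+\rho}$.
\end{theorem}

\begin{proof}
Fix $p$. The bounds are trivial if a relevant $V_q$ vanishes. Otherwise apply
\eqref{first} to $F=T$, $T_3$ or $T_4$. For $\nu=[\bl]$ with $\bl\in\cR_q$ we have
$\gamma_\nu=n(\bl)\sqrt{p(\bl)}/v_q$, so that
\begin{equation}\label{gamma}
\sqrt{\pi_q(\bl)/24}\le\gamma_\nu\le n(\bl)\sqrt{\pi_q(\bl)}.
\end{equation}
The result is then a consequence of the next two lemmas.
\end{proof}

\begin{lemma}\label{lemI}
For $F=T$ we have $\cI\le c(\lambda_3+\lambda_4)$, and for $F=T_q$ we have
$\cI\le c\lambda_q$.
\end{lemma}

\begin{proof}
In \eqref{layer}, $\#J_t\le8/t$. A resonance is determined by $q-1$ of its
entries, so at most $(16/t)^{q-1}$ elements of $\cR_q$ have all entries in
$\pm J_t$. By H\"older's inequality their $\pi_q$-mass is at most
$\min\{1,(16\lambda_q/t)^{2(q-1)/3}\}$. The exponent exceeds $1$, so the integral
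over $t$ is at most $c\lambda_q$. Now use \eqref{gamma}.
\end{proof}

\begin{lemma}\label{lemQ}
For $F=T$, $T_3$, $T_4$, the quantity $\cQ$ is at most
$c(\lambda_3+\lambda_4+\rho)$, $c\lambda_3$, $c(\lambda_4+\rho)$ respectively.
\end{lemma}

\begin{proof}
To treat triples and quadruples together, adjoin to $\Lambda$ the frequency $0$,
with a weight $p_0\ge0$ to be chosen and with $[0]=0$. We mark with a star the
objects of \S\ref{stat} for $q=4$ in this enlarged system. Two zeros count as
opposite. So $\cR^*$ consists of $\cR_4$ and of the elements of $\cR_3$ with one
zero inserted, and $V^*=V_4+4p_0V_3$. The vector $[\bl]$ still determines $\bl$ up
to order, and \eqref{WW} still holds. Let
\[
\cQ^*=\sum\prod_{i=1}^4\pi^*(\bl^i)^{1/2},
\]
the sum being over $\bl^1,\dots,\bl^4\in\cR^*$ such that $\sum_i[\bl^i]=0$ and no
$\bl^k$ is a rearrangement of any $-\bl^i$. We claim that
\begin{equation}\label{claim}
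\cQ^*\le c\rho^*+c\Big(\sum_{\bl\in\cR^*}\pi^*(\bl)^3\Big)^{1/4}.
\end{equation}

\emph{Diagrams.} Since $\sum_i[\bl^i]=0$, the nonzero entries can be matched in
opposite couples. The number of zero entries is then even, and we match them too.
No couple lies inside one tuple, so we obtain a loopless $4$-regular multigraph on
four vertices. Comparing degrees shows that each edge has the same multiplicity as
the edge joining the other two vertices. A triple edge would make one tuple a
rearrangement of the negative of another, because both have sum zero. Hence the
multiplicities at a vertex are $(2,2,0)$ or $(2,1,1)$. There are boundedly many
matchings, and by symmetry it suffices to consider one of each type. The two
orderings of a pair cost only a constant factor.

\emph{Type $(2,2,0)$.} Here $\bl^i=(P_i,-P_{i+1})$, with indices modulo $4$ and
all $P_i$ in the same $\cP^*_s$. We have $P_i\ne P_{i+1}$ because
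$\bl^i\in\cR^*$. We have $P_i\ne P_{i+2}$ because otherwise $\bl^{i+1}$ would be a
rearrangement of $-\bl^i$. So the four pairs are distinct, and at most one of them
is $\widehat P^*_s$. By \eqref{WW} the contribution is at most
\[
\frac c{(V^*)^2}\sum_sW^*(s)W^*_-(s)^3\le c\rho^*.
\]

\emph{Type $(2,1,1)$.} Here
\[
\bl^1=(x,y,-P),\quad\bl^2=(z,u,P),\quad\bl^3=(-x,-z,P'),\quad\bl^4=(-y,-u,-P'),
\]
where $x+y+z+u=0$, $P\in\cP^*_s$ with $s=x+y$, and $P'\in\cP^*_{s'}$ with
$s'=x+z$. The summand is $(V^*)^{-2}p_xp_yp_zp_u\,p(P)p(P')$. As in the first
type, $\{x,y\}$, $\{-z,-u\}$ and $P$ are three distinct elements of $\cP^*_s$.
Summing first over $P'$, the terms with $P'\ne\widehat P^*_{s'}$ contribute at
most
\[
\frac{c\sqrt{\rho^*V^*}}{(V^*)^2}\sum_sW^*(s)W_-^*(s)^2\le c\rho^*.
\]
By symmetry the same holds for the terms with $P\ne\widehat P^*_s$.

In the remaining terms $P$ and $P'$ are the heaviest pairs, so each $\bl^i$ is
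determined by its first two entries. Their sum is bounded by a constant times
\[
\Sigma=\sum_{x+y+z+u=0}g_1(x,y)\,g_2(z,u)\,g_3(x,z)\,g_4(y,u),
\]
where $g_i=\pi^*(\bl^i)^{1/2}$ if $\bl^i\in\cR^*$, and $g_i=0$ otherwise. Put
$h_i=g_i^{4/3}$, so that $\|h_i\|_2^2\le\sum(\pi^*)^{4/3}$. In the coordinates
$(x,z,s)$, the functions $h_1,h_2,h_3$ depend on $(x,s)$, $(z,s)$, $(x,z)$
respectively, through bijective changes of variables. The inequality of
\citet{LW49}, which here amounts to two applications of Cauchy--Schwarz, gives
\[
\sum h_1h_2h_3\le\|h_1\|_2\|h_2\|_2\|h_3\|_2.
\]
The same holds for any three of the $h_i$, by the symmetry of the cycle
$x,y,u,z$. Now write $g_1g_2g_3g_4=\prod_k(\prod_{i\ne k}h_i)^{1/4}$. The
inequalities of H\"older and Jensen give
\[
\Sigma\le\prod_i\|h_i\|_2^{3/4}\le\Big(\sum(\pi^*)^{4/3}\Big)^{3/2}
\le\Big(\sum(\pi^*)^3\Big)^{1/4}.
\]
This proves \eqref{claim}.

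\emph{Choice of $p_0$.} For $F=T_4$ take $p_0=0$. Then $\cQ\le c\cQ^*$ by
\eqref{gamma}, and \eqref{claim} gives $\cQ\le c(\rho+\lambda_4^{3/2})$.

For $F=T$ take $p_0=V_4/(4V_3)$. Then $V^*=2V_4$, and $\pi^*$ equals $\pi_4/2$ on
$\cR_4$ and $\pi_3/8$ on the padded triples. So $\cQ\le c\cQ^*$ and
$\sum(\pi^*)^3\le\lambda_3^4+\lambda_4^6$. The only new pair with sum $s$ is
$\{0,s\}$, which is present when $s\in\Lambda$. In that case
\[
0\le W_-^*(s)-W_-(s)\le\min\{p_0p_s,\,p(\widehat P_s)\}
\le\big(p_0V_3\max\pi_3\big)^{1/2},
\]
because $(\widehat P_s,-s)\in\cR_3$; if $\cP_s$ is empty the difference is zero.
Hence $\rho^*\le\rho+\lambda_3$ by \eqref{max}.

For $F=T_3$ let $p_0\to\infty$. On the padded triples $\pi^*\to\pi_3/4$, and on
$\cR_4$ we have $\pi^*\to0$. So $\cQ\le c\cQ^*$ for large $p_0$, and
$\sum(\pi^*)^3\to\lambda_3^4/16$. Finally $W^*_-\le W$, so $\rho^*\to0$.
\end{proof}

The condition on $\rho$ is exactly what the kurtosis requires.

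\begin{theorem}\label{iff}
Let Assumption P hold, and let $\lambda_3,\lambda_4\to0$ in probability as
$N\to\infty$. The following are equivalent:
\begin{itemize}
\item[(a)] $\rho\to0$ in probability;
\item[(b)] $\dtv^{\,p}(T,Z)\to0$ in probability;
\item[(c)] $T\to N(0,I_2)$ in law;
\item[(d)] $ET_4^4\to3$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. By
\eqref{hyper}, $ET_4^8$ is bounded, so (c)$\Rightarrow$(d).

Assume (d), and take $F=T_4$ on the event $\{V_4>0\}$, whose probability tends to
$1$. By \eqref{gamma} and \eqref{max}, $\sum\gamma_\nu^4\le c\lambda_4$. So
\eqref{fourth} shows that $\cQ\to0$ in probability.

Let $s$ attain the maximum in $\rho$. Take distinct
$P_1,\dots,P_4\in\cP_s\setminus\{\widehat P_s\}$ with $P_3\ne-P_1$, and put
$\nu^i=[(P_i,-P_{i+1})]$. These four vectors have sum zero. Clearly
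$\nu^1+\nu^2\ne0$ and $\nu^1+\nu^4\ne0$. If $\nu^1+\nu^3=0$, then $(P_1,-P_2)$ is a
rearrangement of $(P_4,-P_3)$. As $P_1$ and $P_4$ have no common entry, this forces
$P_1=-P_3$, which we excluded. So $(\nu^1,\dots,\nu^4)$ occurs in $\cQ$, and it
comes from at most six choices of the pairs.

When the $P_i$ are chosen in turn, at most three elements of
$\cP_s\setminus\{\widehat P_s\}$ are forbidden at each step. By \eqref{light} and
\eqref{gamma},
\[
\cQ\ge\frac1{6\,(24V_4)^2}\big(W_-(s)-3\lambda_4\sqrt{V_4}\big)_+^4
=\frac1{6\cdot24^2}\big(\sqrt\rho-3\lambda_4\big)_+^4.
\]
This gives (a).
\end{proof}

\begin{remark}
Condition (a) can fail. Choose $s,x_1,\dots,x_n$ near $t_0N/4$, satisfying no
nontrivial relation modulo $N$ with integer coefficients bounded by $4$. A greedy
choice allows $n\to\infty$. Let $p_l=1$ at $\pm s$, $\pm x_i$, $\pm(x_i+s)$, and
$p_l=0$ elsewhere. Up to order and sign, the resonances of positive weight are
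$(x_i,s,-x_i-s)$ and $(x_i+s,-x_i,-x_k-s,x_k)$ with $i\ne k$. Thus
$\lambda_3,\lambda_4\to0$, while $V_4\asymp n^2$ and $W_-(s)=n-1$. So $T$ is not
asymptotically normal. Yet $T_3$ is, although $\theta_s$ enters every one of its
terms.
\end{remark}

\begin{remark}
As in the Lindeberg--Feller theorem, negligibility of the single terms is a
hypothesis of Theorem \ref{iff}. We do not prove that it is itself necessary; a
question of the same kind for Rademacher polynomials is left as a conjecture by
\citet{MM24}.
\end{remark}

\begin{remark}
The proofs use only that $\Lambda$ is a finite symmetric subset of an Abelian
group, with $l\ne-l$ on $\Lambda$. So Theorems \ref{main} and \ref{iff} hold on
every compact Abelian group, with $m_q$ an integral for the Haar measure and with
the same constant. This includes tori of any dimension.
\end{remark}

\section{Gaussian fields}\label{gauss}

\subsection{Arbitrary spectra}
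Under Assumption B the conditions can be read from the spectrum. A superscript
$\circ$ will indicate that $p$ is replaced by $\mu$. Let $Y$ be a convex
combination of products of at most twelve of the $\xi_l$, with repetitions
allowed. By Jensen's inequality,
\begin{equation}\label{tight}
EY^4\le c,\qquad EY^{-1/24}\le c,
\end{equation}
with $c$ absolute. So $Y$ and $1/Y$ are bounded in probability, uniformly in the
weights.

\begin{corollary}\label{spectral}
Let Assumption B hold, and let $\lambda_3^\circ,\lambda_4^\circ\to0$. Then
$T\to N(0,I_2)$ in law if and only if $\rho^\circ\to0$.
\end{corollary}

\begin{proof}
By \eqref{tight}, the ratios $V_q/V_q^\circ$, $\lambda_q/\lambda_q^\circ$ and their
inverses are bounded in probability. In view of Theorem \ref{iff}, it suffices to
show that $\rho\to0$ in probability if and only if $\rho^\circ\to0$.

Let $Y(s)$ and $Y'(s)$ be the sum and the maximum of $p(P)$ over
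$\cP_s\setminus\{\widehat P_s^\circ\}$. Then $Y(s)-Y'(s)\le W_-(s)\le Y(s)$. By
\eqref{tight} and \eqref{WW},
\[
E\max_sY(s)^4\le c\sum_sW^\circ_-(s)^4\le c\rho^\circ(V_4^\circ)^2,
\]
which gives one implication.

For the other, suppose that $\rho^\circ$ stays away from zero along a subsequence,
and let $s$ attain it. By \eqref{tight}, $\sqrt{V_4^\circ}/Y(s)$ is bounded in
probability. Bounding a maximum of squares by their sum and using \eqref{light},
we get
$EY'(s)^2\le c\lambda_4^\circ\sqrt{V_4^\circ}\,W_-^\circ(s)=o(V_4^\circ)$. So $\rho$
does not tend to zero in probability.
\end{proof}

\begin{remark}\label{line}
The conditional normalization enlarges the class of admissible spectra. Let
$l_0=\lfloor t_0N/4\rfloor$ and take $\mu_l=a^2(4l/N)$, except that
$\mu_{\pm l_0}=N$ and $\mu_{\pm2l_0}=\mu_{\pm3l_0}=0$. This is a strong spectral
line over a continuous background. A resonance of positive weight in $\cR_q$ has
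at most $q-2$ entries equal to $\pm l_0$. Together with \eqref{window} this gives
\[
V_q^\circ\asymp N^{q-1},\qquad\max\pi_q^\circ=O(1/N),\qquad W^\circ_-(s)=O(N).
\]
So $T\to N(0,I_2)$. However, the triples through $l_0$ carry a fixed fraction of
$V_3^\circ$, so the condition on sites fails. Indeed
$v_3^2=K_1\xi_{l_0}+K_2$, where $K_1,K_2$ do not involve $\xi_{l_0}$, have means of
order $N^2$ and have variances $O(N^3)$. By Theorem \ref{iff}(b), the limit points
of $m_3/\sqrt{\Var m_3}$ are the non-Gaussian mixtures
$Z\sqrt{\kappa\xi+1-\kappa}$, with $0<\kappa<1$ and $\xi$ an independent standard
exponential variable.
\end{remark}

\subsection{Rates of convergence}
In the rest of this section, constants may depend on $\alpha,c_1,c_2$ and $\phi$.

\begin{theorem}\label{rates}
Under Assumptions A and B, for all large $N$,
\begin{equation}\label{exact}
\frac1{c\sqrt N}\le\dtv(T,Z)\le E\,\dtv^{\,p}(T,Z)\le\frac c{\sqrt N}.
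\end{equation}
Moreover $|P(T\in S)-P(Z\in S)|\le c/N$ for every Borel set $S=-S$. In particular,
\[
\dtv(T_3^2+T_4^2,\chi_2^2)\le\frac cN,\qquad\dtv(T_3,Z)\le\frac cN.
\]
\end{theorem}

\begin{proof}
The statistics are scale invariant, so we may assume $\mu_l\asymp a^2(4l/N)$. By
\eqref{window} and continuity, $\mu_l\ge1/c$ on intervals of length proportional
to $N$ around $\pm t_0N/4$ and $\pm t_0N/2$. Hence $V_q^\circ\asymp N^{q-1}$.

\emph{Upper bound.} There are $O(N^{2q-3})$ couples of resonances in $\cR_q$ that
share a frequency up to sign. Therefore
\begin{equation}\label{conc}
V_q^\circ\le EV_q\le Ev_q^2\le cN^{q-1},\qquad\Var V_q+\Var v_q^2\le cN^{2q-3}.
\end{equation}
By Chebyshev's inequality, the event $\cE=\{V_q\ge V_q^\circ/2,\ q=3,4\}$ has
probability at least $1-c/N$. We have
$E[\lambda_q^{2q-2};\cE]\le cN^{q-1}N^{-3(q-1)}$. Also $W(s)\le\sum_lp_l^2$ by
Cauchy--Schwarz, so $E[\rho;\cE]\le c/N$. Altogether,
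\begin{equation}\label{mean}
E(\lambda_3+\lambda_4+\rho)\le c/N,
\end{equation}
and Theorem \ref{main} gives the upper bound in \eqref{exact}.

\emph{Symmetric sets.} By \eqref{second}, \eqref{mean} and Lemmas \ref{lemI} and
\ref{lemQ}, it suffices to prove that $E[\cQ';\cE]\le cN^{-2}$. Consider a
connected sextuple of resonances with $\sum_i[\bl^i]=0$ and total length $2n$.
Matching opposite entries gives one of boundedly many multigraphs with six
vertices and $n$ edges. The entries form a nowhere zero flow on it, with values in
$\mathbb Z/N\mathbb Z$. In particular the multigraph has no cut edge.

On a component with $m'$ vertices and $n'$ edges, a flow is determined by its
values on the $n'-m'+1$ edges outside any spanning tree. Since the sextuple is
connected, the components can be ordered so that each one after the first has an
edge whose value, up to sign, occurs in an earlier component. Choose a spanning
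tree avoiding that edge. Then each later component has only $O(N^{n'-m'})$
admissible flows, and there are $O(N^{n-5})$ sextuples in all.

On $\cE$ we have $\gamma_{[\bl]}\le cN^{-(q-1)/2}\prod_i\xi_{l_i}^{1/2}$. So each
sextuple contributes $O(N^{3-n})$ to $E[\cQ';\cE]$, which proves the claim. The
bound for $T_3$ follows because its law is symmetric: adding $\pi$ to every phase
changes its sign.

\emph{Lower bound.} Let $Y=\sum_s\sum p(P_1)p(P_2)p(P_3)$, the inner sum being over
distinct $P_1,P_2,P_3\in\cP_s$. The vectors $[(P_i,-P_{i+1})]$, with indices modulo
$3$, have sum zero. As all coefficients are nonnegative,
$E[T_4^3\mid p]\ge Y/(6v_4^3)$. The values of $s$ near $t_0N/2$ give
$Y^\circ\ge N^4/c$. By \eqref{tight}, with probability at least $1/2$ we have both
$Y\ge N^4/c$ and $v_4^2\le cN^3$. Hence $\kappa_3=ET_4^3\ge1/(c\sqrt N)$.

We now use a sine test function, as in \citet{BBNP12}. Let $A=\tau-1$ be as in the
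proof of Theorem \ref{stein}, for $F=T_4$ and given $p$. By \eqref{ibp},
$E[T_4g(T_4)]=E[(1+A)g'(T_4)]$ for smooth $g$ of polynomial growth. In particular
$E[AT_4]=\kappa_3/2$. By \eqref{moments}, \eqref{mean} and Lemmas \ref{lemI} and
\ref{lemQ}, $E|AT_4^3|\le c/\sqrt N$. So $u(t)=E\sin(tT_4)$ satisfies $u(0)=0$ and
\[
u'(t)+tu(t)=-tE[A\sin(tT_4)]=-t^2\Big(\frac{\kappa_3}2+O(t^2N^{-1/2})\Big).
\]
Multiply by $e^{t^2/2}$ and integrate up to a small fixed $t$. This gives
$|u(t)|\ge1/(c\sqrt N)$, whereas $E\sin(tZ)=0$.
\end{proof}

\subsection{Deterministic normalization}
With $\sigma^2=E\beta_{Nk}^2$, the statistics of BKMP are
$S_N=\sqrt N\,m_3/\sigma^3$ and $U_N=\sqrt N(m_4/\sigma^4-3)$. Their Theorem 5.1
follows from ours, with a rate of the kind one expects from the Malliavin--Stein
method.

\begin{corollary}
Under Assumptions A and B, for all large $N$,
\[
\dtv\Big(\Big(\frac{S_N}{\sqrt{\Var S_N}},\frac{U_N}{\sqrt{\Var U_N}}\Big),Z\Big)
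\le\frac c{\sqrt N}.
\]
\end{corollary}

\begin{proof}
Normalize as before, so that $\sigma^2\asymp N$. We have
$(S_N,U_N)=(s_3T_3,\,s_4T_4+Y_0+Y_1)$, where $s_q=\sqrt Nv_q/\sigma^q$ and
\[
Y_0=6\sqrt N\Big(\frac{m_2}{\sigma^2}-1\Big),\qquad
Y_1=3\sqrt N\Big\{\Big(\frac{m_2}{\sigma^2}-1\Big)^2
-\frac1{\sigma^4}\sum_lp_l^2\Big\}
\]
are functions of $p$. By \eqref{conc}, $\bar s_q^2=Es_q^2\asymp1$ and
$E|s_q^2-\bar s_q^2|\le c/\sqrt N$. The variable $Y_0$ is a linear combination of
the $\xi_l-1$ with coefficients $O(N^{-1/2})$, and $\Var Y_0\asymp1$. It follows
that $\|Y_1\|_2\le c/\sqrt N$. By the $L^1$ Berry--Esseen theorem for independent
summands \citep[see][]{G10}, $Y_0$ can be coupled with a centred normal variable
of the same variance at $L^1$ distance $O(N^{-1/2})$.

For $\bar s\asymp1$, the total variation distance between $N(y,s^2)$ and
$N(\bar y,\bar s^2)$ is at most $c(|y-\bar y|+|s^2-\bar s^2|)$. So, by
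\eqref{exact}, we may replace in turn $T$ by $Z$, each $s_q$ by $\bar s_q$, $Y_1$
by $0$, and $Y_0$ by a normal variable, at a total cost $O(N^{-1/2})$. The result
is a centred normal vector with independent components and variances
$\bar s_3^2=\Var S_N$ and $\bar s_4^2+\Var Y_0=\Var U_N+O(N^{-1/2})$.
\end{proof}

\section{Aliasing}\label{alias}

If the field is observed only at $\vartheta_m=2\pi m/M$, one computes
\[
\widetilde\beta_{Nk}=\frac1M\sum_{m=0}^{M-1}X(\vartheta_m)\psi_{Nk}(\vartheta_m).
\]
Since our statistics do not involve the spectrum, there is no need for
$\widetilde\beta_{Nk}$ to be close to $\beta_{Nk}$.

\begin{proposition}
Let Assumption B hold and let $M\ge N$. Then Theorems \ref{main} and \ref{iff}
hold for the statistics computed from the $\widetilde\beta_{Nk}$. If Assumption A
also holds, so does Theorem \ref{rates}, with constants independent of $M$.
\end{proposition}

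\begin{proof}
The $\widetilde\beta_{Nk}$ are given by \eqref{beta} with $w_l$ replaced by
$\widetilde w_l=\sum_{u\in\mathbb Z}w_{l+uM}$. For $l\in\Lambda_+$ we have
$0<l<M/2$, so the residue classes $\pm l$ modulo $M$ are all distinct. Hence the
$\widetilde w_l$, $l\in\Lambda_+$, are independent circular normal variables, with
variances $\widetilde C_l=\sum_uC_{|l+uM|}$. For $u\ne0$ we have
$|l+uM|\ge|u|M/2\ge|u|l$. Under Assumption A, therefore,
\[
c_1l^{-\alpha}\le\widetilde C_l\le c_2\Big(1+2\sum_{u\ge1}u^{-\alpha}\Big)l^{-\alpha}.
\]
These are the only properties of the field used in the proofs.
\end{proof}

\end{document}
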